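\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, mathrsfs, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\newcommand{\Step}[1]{\smallskip\noindent \underline{Step #1:}}

\begin{document}
\title[Nonlinear waves with a sign-changing potential]{A Short Existence Proof for Small-Amplitude Nonlinear Waves with a Sign-Changing Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Karageorgis's existence theorem for radial nonlinear waves with a small potential in $n\geq 4$ space dimensions, including the lifespan bound for slowly decaying data. One weighted integral inequality controls the nonlinearity, the potential and the initial data, for both parities of $n$. The proof also allows any continuous potential bounded by a small multiple of $r^{-2}$.
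\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the radial Cauchy problem
\begin{equation}\label{nl}
\left\{
\begin{array}{ll}
\Box u = F(u) - V(r)\,u &\text{in\, $\Omega_T= \R_+\times (0,T)$}\\[1mm]
u(r,0) = \phi(r); \quad \d_t u(r,0)= \psi(r) \quad &\text{in\, $\R_+=(0,\infty)$,}
\end{array}\right.
\end{equation}
where $\Box=\d_t^2-\d_r^2-\frac{n-1}{r}\,\d_r$, the term $F(u)$ is of size $|u|^p$, and $V$ has no definite sign.

For $V\equiv 0$ and small data of compact support, the threshold for global existence is the positive root $p_n$ of
\begin{equation*}
(n-1)p^2-(n+1)p-2=0.
\end{equation*}
This was discovered by John \cite{Jo} when $n=3$; for existence in higher dimensions, see \cite{GLS, LS}. Data that only decay like $r^{-k}$ bring in a second threshold, $k=2/(p-1)$. It was studied by Asakura \cite{As} when $n=3$, and by Kubo \cite{Kb}, Kubo and Kubota \cite{KK} and Takamura \cite{Ta} for radial data when $n\geq 4$. Small potentials were added by Strauss and Tsutaya \cite{ST} in three dimensions and by Karageorgis \cite{Ka} in the radial case $n\geq 4$. Our purpose is to give a simpler proof of the main result of that last paper, \cite[Theorem 1.1]{Ka}.

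We make the following assumptions. The nonlinearity and the potential satisfy
\begin{gather}
F\in \mathcal{C}^1(\R), \qquad F(0)=0, \qquad |F'(u)|\leq Ap\,|u|^{p-1}, \label{F}\\
V\in \mathcal{C}(\R_+), \qquad |V(r)|\leq V_0\, r^{-2}. \label{V}
\end{gather}
Write $\br{x}=1+|x|$, and let $m=(n-3)/2$ for odd $n$ and $m=(n-2)/2$ for even $n$. The data $\phi\in \mathcal{C}^2(\R_+)$ and $\psi\in \mathcal{C}^1(\R_+)$ satisfy
\begin{equation}\label{da}
\sum_{i=0}^2 r^i \,|\phi^{(i)}(r)| + \sum_{i=0}^1 r^{i+1} \,|\psi^{(i)}(r)| \leq \e r^{1-m} \br{r}^{m-1-k}.
\end{equation}
A solution of \eqref{nl} is a function $u\in\mathcal{C}^1(\Omega_T)$ that satisfies the equation in the sense of distributions, and such that $u,\d_t u$ extend continuously to $Q_T=\R_+\times[0,T)$ with the prescribed initial values.

\begin{theorem}\label{et}
Let $n\geq 4$, $k\geq 0$ and $p_n<p<1+2/m$, and fix any $b$ with
\begin{equation}\label{b}
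m<b<\min\left(\frac{2}{p-1}\,,\,\frac{n-1}{2}\right).
\end{equation}
Assume \eqref{F}, \eqref{V} and \eqref{da} with $V_0$ and $\e$ sufficiently small. Then \eqref{nl} has a solution $u\in \mathcal{C}^1(Q_T)$, where $T=\infty$ if $k\geq 2/(p-1)$, and
\begin{equation}\label{lbf}
T\geq C\e^{-(p-1)/(2-k(p-1))}
\end{equation}
with $C>0$ independent of $\e$ if $k<2/(p-1)$. The function $r^bu$ is bounded on bounded subsets of $Q_T$, and no other solution has this property.
\end{theorem}

\begin{rem}
The ranges of $n,p,k$, the condition on the data and the lifespan are those of \cite[Theorem 1.1]{Ka}. The assumptions made there on $F$ and $V$ are $F(0)=F'(0)=0$ and
\begin{equation*}
|F'(u)-F'(v)|\leq Ap\,|u-v|^{p-1}, \qquad |V(r)|+\br{r}|V'(r)|\leq V_0\br{r}^{-\kappa} \quad (\kappa>2).
\end{equation*}
These imply \eqref{F} and \eqref{V}. The endpoint $\kappa=2$, which \cite{Ka} does not treat, is included here.
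\end{rem}

\begin{rem}
Uniqueness requires some condition at $r=0$. For instance, if $n=5$ and $\zeta\in\mathcal{C}_c^\infty(\R_+)$, then $r^{-1}\d_r\bigl(r^{-1}\zeta(t-r)\bigr)$ is a free wave with zero data. The proof in \cite{Ka} gives uniqueness within a class of functions that are $O(r^{1-m})$ on bounded sets. Our class contains that one, so the two solutions coincide. The construction in \cite{Ka} also yields pointwise bounds sharper than ours. They are not part of the theorem, and we do not reprove them or the separate blow-up results of that paper.
\end{rem}

The original proof imports from \cite{Ka1} decay estimates for free waves and bounds for the derivatives of the Riemann operator. It then needs twelve integral lemmas and a separate analysis far outside the light cone. We replace all this by Lemma \ref{key}, using three observations.
\begin{itemize}
\item[(a)] For either parity of $n$, the Riemann kernel $K(z)$ is bounded by a single power $|1+z|^{-\theta}$ with $\theta$ close to $1$. In characteristic variables, $1+z$ is a ratio of products of linear factors. The Duhamel integral then reduces to four one-dimensional integrals, each evaluated by scaling. The same estimate covers $F(u)$ and $Vu$.
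\item[(b)] Subtracting a cut-off d'Alembert solution turns the data into a source of the same size as the other sources. No separate theory of free waves is needed.
\item[(c)] The kernel need not be differentiated. The function $\d_t u$ solves a linear problem of the same kind as $u$, and $\d_r u$ is then found from a transport equation.
\end{itemize}

Several ingredients are borrowed. Iteration in weighted supremum norms is John's method \cite{Jo}, and the formulas for $K$ are classical; see \cite{Ka1, LS}. Georgiev, Lindblad and Sogge \cite[Theorem 1.4]{GLS} reduced a radial $L^q$ estimate in odd dimensions to one-dimensional fractional integrals in characteristic variables. Dai, Fang and Wang \cite{DFW} used the singularity and decay of $K$ to construct weak solutions when $V$ is an exact multiple of $r^{-2}$. Chen \cite{Ch} recently integrated the radial kernel along characteristics and used scaling, with essentially our range \eqref{par} for the exponent $\sigma$, to treat strongly damped waves with compactly supported data. None of these results contains Theorem \ref{et}. Contracting in a weak metric on a set defined by stronger bounds is a device of Kato \cite{Kat}, and two norms are also used in \cite{Ka, Kb}.

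Section \ref{pre} fixes the weights and records the basic linear facts. Section \ref{ape} proves the linear estimate, and section \ref{ex} deduces Theorem \ref{et}. Section \ref{app} derives the kernel bound from the formulas of Kirchhoff and Poisson. We use no result from \cite{Ka} or \cite{Ka1}.

\section{Preliminaries}\label{pre}
Condition \eqref{da} becomes weaker as $k$ decreases, so we assume from now on that $k\leq 2/(p-1)$. Set
\begin{equation*}
\mu=\frac{n-1}{2}\,, \qquad \ga=\mu-b.
\end{equation*}
Since $m\geq\mu-1$, \eqref{b} gives $0<\ga<1$. The inequality $p>p_n$ is equivalent to $2/(p-1)-\mu<1/p$. We may therefore fix $\sigma$ and $\theta$ with
\begin{equation}\label{par}
\max(0,k-\mu)<\sigma<\frac1p\,, \qquad \max(\ga,1-\ga,\sigma)<\theta<1.
\end{equation}
In particular, $\theta>1/2$. For $0<T\leq\infty$, we define on $Q_T$ the functions
\begin{equation*}
\rho=\frac{\br{t+r}}{\br{t-r}}\,, \qquad \ell=\min(r,T), \qquad
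B=r^{-b}\br{t+r}^{b-k}\rho^{\sigma}, \qquad q=\ell^{-2}\rho^{\sigma(p-1)}.
\end{equation*}
The solution will be bounded by a multiple of $B$, and $F'(u)-V$ by a small multiple of $q$. Note that $q\geq\ell^{-2}\geq r^{-2}$. Unless stated otherwise, constants depend only on $n,p,A,k,b,\sigma,\theta$. In particular, they do not depend on $T$.

We call a measurable function $u$ on $Q_T$ \textit{admissible} if $r^bu$ is bounded on bounded subsets of $Q_T$. Functions on $Q_T$ are extended by zero to $t<0$. The linear problem with data $f,g$ and source $G$ then reads
\begin{equation}\label{lin}
\Box u=G+g(r)\,\de(t)+f(r)\,\de'(t) \qquad\text{in\, $\mathcal{D}'(\R_+\times(-\infty,T))$.}
\end{equation}
By integration by parts, every solution of \eqref{nl} satisfies \eqref{lin} with $f=\phi$, $g=\psi$ and $G=F(u)-Vu$.

\begin{lemma}\label{un}
Problem \eqref{lin} has at most one admissible solution.
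\end{lemma}

\begin{proof}
View the difference $w$ of two such solutions as a radial function on $\R^n\times(-\infty,T)$. It is locally integrable and solves the free wave equation for $x\neq0$. Take a test function $\Phi$, and a smooth $\zeta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Testing against $\zeta(|x|/h)\Phi$ gives
\begin{equation*}
\iint \zeta(|x|/h)\, w\,(\d_t^2-\Delta)\Phi\,dx\,dt=O(h^{n-2-b}) \qquad\text{as $h\to0$.}
\end{equation*}
Since $b<n-2$, the equation holds across $x=0$. The mollifications of $w$ are thus smooth free waves that vanish in the distant past. They vanish identically, and so does $w$.
\end{proof}

The next lemma is proved in section \ref{app}. For $(r,t)\in Q_T$, let
\begin{equation*}
\Gamma(r,t)=\{(\la,\tau)\in Q_T:\ |r-\la|\leq t-\tau\}, \qquad z=\frac{\la^2+r^2-(t-\tau)^2}{2r\la}\,.
\end{equation*}

\begin{lemma}\label{ker}
There is a function $K$, depending only on $n$, with
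\begin{equation}\label{K}
|K(z)|\leq C\,|1+z|^{-\theta}
=\frac{C\,(2r\la)^\theta}{(r+\la+t-\tau)^\theta\,|r+\la-t+\tau|^\theta}
\end{equation}
for almost every $(\la,\tau)\in\Gamma(r,t)$, such that
\begin{equation*}
[\LL G](r,t)=\iint_{\Gamma(r,t)}(\la/r)^\mu\, K(z)\,G(\la,\tau)\,d\la\,d\tau
\end{equation*}
is a smooth solution of \eqref{lin} with $f=g=0$ whenever $G\in\mathcal{C}_c^\infty(\Omega_T)$.
\end{lemma}

Finally, translation and scaling show that
\begin{equation}\label{beta}
\int_\R\frac{dx}{|x-c_1|^{a_1}|x-c_2|^{a_2}}=C(a_1,a_2)\,|c_1-c_2|^{1-a_1-a_2}
\qquad\text{if\, $a_1,a_2<1<a_1+a_2$}
\end{equation}
and $c_1\neq c_2$.

\section{A Priori Estimates}\label{ape}
The linear theory we need is contained in the following statement.

\begin{theorem}\label{bes}
Let $0<T\leq\infty$. Suppose that $f\in\mathcal{C}^1(\R_+)$, $g\in\mathcal{C}(\R_+)$ and a measurable $G$ satisfy
\begin{equation*}
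|f|+r|f'|+\ell\,|g|\leq \Lambda B(r,0), \qquad |G|\leq \Lambda qB
\end{equation*}
for some $\Lambda\geq 0$. Then \eqref{lin} has a unique admissible solution $u$. It is continuous on $Q_T$, with $u(\cdot\,,0)=f$ and $|u|\leq C_0\Lambda B$.
\end{theorem}

We take $C_0\geq1$ large enough to serve also in the next lemma, which is the heart of the proof.

\begin{lemma}\label{key}
For $0<T\leq\infty$ and $(r,t)\in Q_T$,
\begin{equation*}
\iint_{\Gamma(r,t)}(\la/r)^\mu\,|K(z)|\,(qB)(\la,\tau)\,d\la\,d\tau\leq C_0B(r,t).
\end{equation*}
\end{lemma}

\begin{proof}
We first dispose of the part $\la\geq4T$, which is empty if $T=\infty$. There, $t$, $\tau$ and $|r-\la|$ are at most $\la/4$. Hence $\la$ is comparable to $r$, $z\geq0$, $q(\la,\tau)\leq CT^{-2}$ and $B(\la,\tau)\leq CB(r,t)$. As $\Gamma(r,t)$ has area at most $T^2$, this part contributes at most $CB(r,t)$.

Let $I$ be the integral over $\la<4T$, where
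\begin{equation*}
(qB)(\la,\tau)\leq16\,\la^{-2-b}\br{\tau+\la}^{b-k+p\sigma}\br{\tau-\la}^{-p\sigma}.
\end{equation*}
Choose $h\in\{1,2\}$ so that $|t-r+h|\geq1/2$, and put
\begin{equation*}
\al=t+r+h, \qquad \be=t-r+h, \qquad x=\tau+\la+h, \qquad y=\tau-\la+h.
\end{equation*}
Then $\al$, $|\be|$, $x$ are comparable to $\br{t+r}$, $\br{t-r}$, $\br{\tau+\la}$, respectively, and $|y|\leq2\br{\tau-\la}$. On $\Gamma(r,t)$ we have $|y|<x\leq\al$ and $y\leq\be$. By \eqref{K},
\begin{equation*}
I\leq Cr^{\theta-\mu}\iint_{\substack{|y|<x\leq\al\\ y\leq\be}}
\frac{(x-y)^{\theta+\ga-2}\;x^{b-k+p\sigma}}{(\al-y)^\theta\,|x-\be|^\theta\,|y|^{p\sigma}}\:dx\,dy.
\end{equation*}
Write the right side as $I_1+I_2$, according to whether $y\geq\al/2$ or $y<\al/2$.

In $I_1$, both $x$ and $y$ are comparable to $\al$. Apply \eqref{beta} first in $x$, using $1-\ga<\theta<1$ and $\ga<1$, and then in $y$, using $0<\ga<\theta$. Since $\al-\be=2r$, this gives
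\begin{equation*}
I_1\leq Cr^{\theta-\mu}\al^{b-k}\int_{-\infty}^\be\frac{(\be-y)^{\ga-1}}{(\al-y)^\theta}\:dy
\leq Cr^{\ga-\mu}\al^{b-k}\leq CB(r,t).
\end{equation*}

In $I_2$, we have $\al-y\geq\al/2$. Since $\theta+\ga>1$ and $p\sigma<1$, scaling gives
\begin{equation*}
\int_{-x}^x(x-y)^{\theta+\ga-2}\,|y|^{-p\sigma}\,dy=Cx^{\theta+\ga-1-p\sigma}.
\end{equation*}
Next, $x^{\mu-k}\leq\al^{\mu-k+\sigma}x^{-\sigma}$ because $\sigma>k-\mu$. As $0<\sigma<\theta$, \eqref{beta} applies once more and
\begin{align*}
I_2&\leq Cr^{\theta-\mu}\al^{-\theta}\int_0^\al\frac{x^{\theta-1+\mu-k}}{|x-\be|^\theta}\:dx
\leq Cr^{\theta-\mu}\al^{\mu-\theta-k+\sigma}\int_0^\infty\frac{x^{\theta-1-\sigma}}{|x-\be|^\theta}\:dx\\
&\leq C\,(r/\al)^{\theta-\ga}\cdot r^{-b}\al^{b-k}(\al/|\be|)^\sigma\leq CB(r,t). \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{duh}
If $r^2G$ is admissible, then $\LL G$ is an admissible solution of \eqref{lin} with $f=g=0$. It is continuous on $Q_T$ and vanishes at $t=0$.
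\end{lemma}

\begin{proof}
It suffices to work in $S_R=\{(r,t)\in Q_T: r+t<R\}$, a set that contains $\Gamma(r,t)$ whenever it contains $(r,t)$. On $S_R$ we have $G=r^{-b-2}H$ with $H$ bounded. Thus $|G|\leq C_RqB$ there, and $\LL G$ is admissible by Lemma \ref{key}.

Take uniformly bounded $H_j\in\mathcal{C}_c^\infty(\Omega_T)$ that converge to $H$ almost everywhere in $S_R$, and set $G_j=r^{-b-2}H_j$. For $(r,t)\in S_R$ with $r\geq r_0>0$, \eqref{K} gives
\begin{equation*}
|\LL(G-G_j)(r,t)|\leq C(r_0)\iint_{S_R}\la^{\theta+\ga-2}\,|r+\la-t+\tau|^{-\theta}\,|H-H_j|\,d\la\,d\tau.
\end{equation*}
Both exponents exceed $-1$. Integrating in $\tau$ first, we see that the product of the first two factors is bounded in $L^s(S_R)$ for some $s>1$, uniformly in $(r,t)$. By H\"older's inequality and bounded convergence, $\LL G_j\to\LL G$ uniformly on $S_R\cap\{r\geq r_0\}$. The remaining claims now pass to the limit from Lemma \ref{ker}.
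\end{proof}

\begin{proof}[Proof of Theorem \ref{bes}]
We may take $\Lambda=1$. Fix a smooth $\chi$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,\infty)$, and set
\begin{equation*}
U=\chi(t/r)\,D, \qquad D=\frac{f(r+t)+f(r-t)}{2}+\frac12\int_{r-t}^{r+t}g(\la)\,d\la.
\end{equation*}
Then $U\in\mathcal{C}^1(Q_T)$ has data $f,g$. Since $D_{tt}=D_{rr}$ in distributions, $U$ solves \eqref{lin} with source
\begin{equation*}
G_0=-\frac{n-1}{r}\,\chi D_r+2(\chi_tD_t-\chi_rD_r)+D\,\Box\chi, \qquad \chi=\chi(t/r).
\end{equation*}
On the support of $\chi$, we have $t\leq\ell$, and every $\la\in[r-t,r+t]$ lies in $[r/2,3r/2]$, so that $B(\la,0)\leq CB(r,t)$. Therefore
\begin{equation*}
|D|\leq CB, \qquad |D_r|+|D_t|\leq C\ell^{-1}B
\end{equation*}
there. Derivatives of $\chi(t/r)$ of order $j$ are $O(r^{-j})$, so $|G_0|\leq C\ell^{-2}B\leq CqB$. By Lemmas \ref{key} and \ref{duh}, the function $u=U+\LL(G-G_0)$ has all the required properties. It is unique by Lemma \ref{un}.
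\end{proof}

\section{Existence of solutions}\label{ex}
\begin{proof}[Proof of Theorem \ref{et}]
Write $N(u)=F(u)-Vu$ and $M=(n+1)C_0$.

\Step{1} Choice of $T$. Let $1\leq T<\infty$ if $k<2/(p-1)$. If $k=2/(p-1)$, let $T=\infty$ and read $T^{2-k(p-1)}$ as $1$. We claim that
\begin{equation}\label{Bq}
B^{p-1}/q=\ell^2\,r^{-b(p-1)}\br{t+r}^{(b-k)(p-1)}\leq CT^{2-k(p-1)} \qquad\text{on $Q_T$.}
\end{equation}
If $r\leq T$, the middle expression is at most $\br{t+r}^{2-k(p-1)}$ because $b(p-1)<2$. If $r>T$, then $\br{t+r}$ is comparable to $r$, and the expression is at most $CT^2r^{-k(p-1)}$. Either bound gives \eqref{Bq}.

By \eqref{F}, \eqref{V} and \eqref{Bq}, every real $v$ with $|v|\leq M\e B(r,t)$ satisfies
\begin{equation*}
|F'(v)-V(r)|\leq\left(V_0+C_1\e^{p-1}T^{2-k(p-1)}\right)q(r,t).
\end{equation*}
We require $V_0\leq1/(2M)$ and $C_1\e^{p-1}T^{2-k(p-1)}\leq1/(2M)$. If $k=2/(p-1)$, the second condition holds for small $\e$. Otherwise we define $T$ by equality in it; this gives \eqref{lbf}, and $T\geq1$ for small $\e$. In both cases,
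\begin{equation}\label{sm}
|F'(v)-V|\leq q/M \qquad\text{whenever\, $|v|\leq M\e B$.}
\end{equation}

\Step{2} The data. Let $E$ be the right side of \eqref{da}. As $b>m$ and $T\geq1$,
\begin{equation*}
E=\e\,(r/\br{r})^{1+b-m}B(r,0)\leq\e\min(r,1)\,B(r,0)\leq\e\,\ell\, B(r,0).
\end{equation*}
The expected value of $\d_t^2u$ at $t=0$ is the continuous function $\psi_1=\phi''+\frac{n-1}{r}\phi'+N(\phi)$. By \eqref{da} and \eqref{sm}, $|\psi_1|\leq n\ell^{-2}E$. Hence
\begin{equation}\label{da2}
|\phi|+r|\phi'|+\ell\,|\psi|\leq\e B(r,0), \qquad |\psi|+r|\psi'|+\ell\,|\psi_1|\leq(n+1)\e B(r,0).
\end{equation}

\Step{3} The contraction. Let $X$ consist of all $u\in\mathcal{C}(Q_T)$ with
\begin{equation*}
u(\cdot\,,0)=\phi, \qquad |u|\leq M\e B, \qquad |u(r,t_2)-u(r,t_1)|\leq M\e\int_{t_1}^{t_2}B(r,\tau)\,d\tau \quad (t_1<t_2).
\end{equation*}
It is complete for the distance $\sup|u-v|/B$. For $u\in X$, the function $G=N(u)$ is locally Lipschitz in $t$, with almost everywhere derivative $G_1=(F'(u)-V)\,\d_tu$. By \eqref{sm},
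\begin{equation*}
|G|\leq\e qB, \qquad |G_1|\leq\e qB.
\end{equation*}
In view of \eqref{da2}, Theorem \ref{bes} provides two continuous solutions of \eqref{lin}. Let $\mathcal{T}u$ be the one with data $\phi,\psi$ and source $G$, and let $w$ be the one with data $\psi,\psi_1$ and source $G_1$. Both are bounded by $M\e B$. We claim that
\begin{equation}\label{dt}
\mathcal{T}u(r,t)=\phi(r)+\int_0^tw(r,\tau)\,d\tau.
\end{equation}
Denote the right side, extended by zero to $t<0$, by $\widetilde u$. Then $\d_t\widetilde u=w+\phi\,\de$ and $\d_tG=G_1+N(\phi)\,\de$ in distributions, so
\begin{equation*}
\d_t\,\Box\widetilde u=G_1+N(\phi)\,\de+\psi\,\de'+\phi\,\de''=\d_t\,(G+\psi\,\de+\phi\,\de').
\end{equation*}
All terms vanish for $t<0$, so we may cancel $\d_t$. As $\widetilde u$ is admissible, Lemma \ref{un} gives \eqref{dt}.

It follows that $\mathcal{T}$ maps $X$ into itself. The same argument with $N$ replaced by $0$ shows that $X$ contains the free solution, so $X$ is not empty. For $u,v\in X$, \eqref{sm} gives $|N(u)-N(v)|\leq q|u-v|/M$. By Theorem \ref{bes}, $\mathcal{T}$ is then a contraction with constant $C_0/M<1$. Its fixed point $u$ is admissible and solves the equation. By \eqref{dt}, $\d_tu=w$ is continuous on $Q_T$ and equals $\psi$ at $t=0$.

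\Step{4} The radial derivative. Put $v=r^\mu u$, $v_0=r^\mu\phi$ and $v_1=r^\mu\psi$. Then \eqref{lin} becomes
\begin{equation*}
(\d_t^2-\d_r^2)\,v=H+v_1\de+v_0\de', \qquad H=r^\mu N(u)-\mu(\mu-1)\,r^{-2}v\in\mathcal{C}(Q_T).
\end{equation*}
The distribution $Y=(\d_t+\d_r)v-v_0\de$ vanishes for $t<0$ and satisfies
\begin{equation*}
(\d_t-\d_r)Y=H+(v_1+v_0')\,\de.
\end{equation*}
Followed backwards in time, the lines $r+t=\text{const}$ stay in $r>0$. Integrating along them, we obtain
\begin{equation*}
(\d_t+\d_r)\,v(r,t)=(v_1+v_0')(r+t)+\int_0^tH(r+t-\tau,\tau)\,d\tau \qquad\text{in $\Omega_T$.}
\end{equation*}
The right side and $\d_tv$ are continuous on $Q_T$. Hence $u\in\mathcal{C}^1(Q_T)$.

\Step{5} Uniqueness. Let $u_1,u_2$ be admissible solutions, and put $W=u_1-u_2$ and $G=N(u_1)-N(u_2)$. Fix $R>0$. On $S_R=\{(r,t)\in Q_T:r+t<R\}$, and for any $h>0$,
\begin{equation*}
|G|\leq\left(C_Rr^{-b(p-1)}+V_0r^{-2}\right)|W|\leq\left(C_Rh^{2-b(p-1)}+V_0\right)\min(r,h)^{-2}\,|W|,
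\end{equation*}
where $C_R$ depends on $u_1,u_2$ and $R$ but not on $h$. In particular $r^2G$ is admissible, so $W=\LL G$ by Lemmas \ref{un} and \ref{duh}. The supremum $J$ of $|W|/B$ over $S_R\cap\{t<h\}$ is finite. Lemma \ref{key}, applied with $h$ in place of $T$, gives
\begin{equation*}
J\leq C_0\left(C_Rh^{2-b(p-1)}+V_0\right)J.
\end{equation*}
Since $C_0V_0<1/2$ and $b(p-1)<2$, a small choice of $h$ forces $J=0$. The operator $\LL$ commutes with time translations, so the argument can be repeated on $[h,2h)$, $[2h,3h)$ and so on, with the same $h$. Thus $W=0$ on $S_R$ for every $R$.
\end{proof}

\section{The Riemann Operator in the Radial Case}\label{app}
It remains to find the kernel. We use the classical fact that a radial wave in dimension $d+2m$ is the coefficient of a harmonic polynomial of degree $m$ in a $d$-dimensional wave.

\begin{proof}[Proof of Lemma \ref{ker}]
Let $u(|x|,t)$ be the smooth free wave on $\R^n$ with data $0$ and $g(|x|)$, where $g\in\mathcal{C}_c^\infty(\R_+)$. By Duhamel's principle, it suffices to show that
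\begin{equation}\label{L}
u(r,t)=\int_{|r-\la|\leq t}(\la/r)^\mu K(z)\,g(\la)\,d\la, \qquad z=\frac{\la^2+r^2-t^2}{2r\la}\,,
\end{equation}
where $\la$ ranges over $\R_+$ and $|K(z)|\leq C|1+z|^{-\theta}$ for $z<1$, $z\neq-1$.

Put $d=n-2m\in\{2,3\}$, and let $P$ be a homogeneous harmonic polynomial of degree $m$ on $\R^d$. Since $\xi\cdot\nabla P=mP$, we have
\begin{equation*}
\Delta_\xi\bigl(P(\xi)\,u(|\xi|,t)\bigr)=P(\xi)\left(u_{rr}+\frac{d-1+2m}{r}\,u_r\right).
\end{equation*}
Thus $Pu$ is the free wave on $\R^d$ with data $0$ and $Pg$.

For $d=3$, take $P(\xi)=|\xi|^mP_m(\xi_3/|\xi|)$, where $P_m$ is the Legendre polynomial. On the sphere of radius $t$ about $(0,0,r)$, the points with $|\xi|=\la$ have $\xi_3/|\xi|=z$, and the area element is $2\pi t\la\,d\la/r$. Kirchhoff's formula gives
\begin{equation*}
r^mu(r,t)=\frac{1}{2r}\int_{|r-t|}^{r+t}\la^{m+1}P_m(z)\,g(\la)\,d\la.
\end{equation*}
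This is \eqref{L} with $K=P_m/2$ on $[-1,1]$ and $K=0$ elsewhere, and the bound on $K$ is clear.

For $d=2$, take $P=\la^m\cos m\omega$ in polar coordinates $(\la,\omega)$. We have $t^2-|\xi-(r,0)|^2=2r\la(\cos\omega-z)$, so Poisson's formula at the point $(r,0)$ is \eqref{L} with
\begin{equation*}
K(z)=\frac{1}{\sqrt2\,\pi}\int_0^\pi(\cos\omega-z)_+^{-1/2}\cos m\omega\,d\omega.
\end{equation*}
If $|z|<1$, the substitution $c=\cos\omega$ gives
\begin{equation*}
|K(z)|\leq\frac{1}{\sqrt{1+z}}\int_z^1\frac{dc}{\sqrt{(c-z)(1-c)}}=\frac{\pi}{\sqrt{1+z}}\leq C|1+z|^{-\theta},
\end{equation*}
since $\theta>1/2$. If $z<-1$, then
\begin{equation*}
0\leq|1+z|^{-1/2}-(\cos\omega-z)^{-1/2}\leq\min\left(|1+z|^{-1/2},|1+z|^{-3/2}\right)\leq|1+z|^{-\theta}.
\end{equation*}
As $m\geq1$, we have $\int_0^\pi\cos m\omega\,d\omega=0$. We may therefore subtract the constant $|1+z|^{-1/2}$ from the first factor in the integral defining $K$, and the bound follows.
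\end{proof}

\end{document}
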